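\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Selberg and Ihara zeta functions for all meromorphic\\ degenerations of Schottky groups}
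\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit of the rescaled Selberg zeta function along every meromorphic family of Kleinian Schottky groups. Li, Matheus, Pan and Tao treated the families whose non-Archimedean limit is again a Schottky group. In general, an explicit power of a logarithm must be factored out, and the limit is the Ihara zeta function of a graph carrying a genus at each vertex. We deduce the asymptotics of the Hausdorff dimension of the limit set in all cases.

For the families of Li, Matheus, Pan and Tao, we obtain the optimal error term and the optimal frequency range in the approximation by intermediate zeta functions. For symmetric three-funnel surfaces of width $\ell$, we prove matching upper and lower fractal Weyl bounds up to height $\exp(\ell e^{\ell/2})$.
\end{abstract}

\setcounter{tocdepth}{2}
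\tableofcontents

\section{Introduction}

A \emph{Kleinian Schottky group} is a finitely generated free subgroup $G<\SL_2(\C)$ which is purely loxodromic and has a non-empty domain of discontinuity. Let $\cP$ be the set of its primitive conjugacy classes, and let $q_\gamma$ be the multiplier of $\gamma$ at its attracting fixed point, so that $|q_\gamma|=e^{-\ell(\gamma)}$. The Selberg zeta function
\[
Z(G,\sigma)=\prod_{[\gamma]\in\cP}\ \prod_{k_1,k_2\ge0}\bigl(1-|q_\gamma|^{\sigma}q_\gamma^{k_1}\bar q_\gamma^{\,k_2}\bigr)
\]
extends to an entire function. Away from the non-positive integers, its zeros are the resonances of $G\backslash\mathbb H^3$ \cite{PP}. Its largest real zero is the Hausdorff dimension $\delta(G)$ of the limit set. For $G<\SL_2(\R)$, the function $Z_\R(G,\sigma)=\prod_{[\gamma]}\prod_{k\ge0}(1-e^{-(\sigma+k)\ell(\gamma)})$ plays the same role for $G\backslash\mathbb H^2$ \cite{Bo}.

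A family $\Gamma_z$ of such groups, meromorphic at $z=0$, defines a group $\Gamma$ of matrices over $\C(\!(t)\!)$, which acts on the Berkovich projective line. Put $L=\log(1/|z|)$. Under a condition $(\bigstar)$, which says that $\Gamma$ is a non-Archimedean Schottky group, Dang and Mehmeti \cite{DM} proved that $\delta(\Gamma_z)\sim d_0/L$. Under the same condition, Li, Matheus, Pan and Tao \cite{LMPT} proved that $Z(\Gamma_z,s/L)$ converges to the Ihara zeta function of a finite graph. Courtois and Guilloux \cite{CG} extended the dimension asymptotics to sequences in any dimension, again with a Schottky limit action. Talbott \cite{Ta} compared surfaces with wide funnels to their spine graphs, assuming that all edges are long.

In this paper we remove $(\bigstar)$ from the theorem of \cite{LMPT} and, when $(\bigstar)$ holds, we determine the true size of its error terms. The statements are in Subsection \ref{ss.main}. We begin with the example that motivated much of the earlier work.

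\subsection{Example: symmetric three-funnel surfaces}

Let $X(\ell)=\Gamma(\ell)\backslash\mathbb H^2$ be the hyperbolic sphere with three funnels of width $\ell$, and write $\delta=\delta(\Gamma(\ell))$. McMullen \cite{Mc} showed that $\delta\sim\log4/\ell$. Weich \cite{We} proved that the rescaled zeta functions converge, and Pollicott and Vytnova \cite{PV} gave a polynomial rate. The best error term so far, for both statements, is $O_\epsilon(e^{-(1-\epsilon)\ell/4})$ \cite{LMPT,Ta}.

\begin{thm}\label{thm:funnel}
As $\ell\to\infty$, and uniformly for $s$ in compact sets,
\[
\delta=\frac{\log4}{\ell+e^{-\ell/2}+O(e^{-\ell})},\qquad
Z_\R(\Gamma(\ell),s/\ell)=1-6e^{-s}+9e^{-2s}-4e^{-3s}+O(e^{-\ell/2}/\ell).
\]
Moreover, there is an absolute constant $C$ such that, for $\ell\ge C$ and $C\le T\le\exp(\ell e^{\ell/2})$,
\begin{equation}\label{eq:weyl}
C^{-1}\ell\,T^{1+\delta}\le\#\{\text{resonances $s$ of }X(\ell):\ \Re s>-1,\ |\Im s|\le T\}\le C\ell\,T^{1+\delta}.
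\end{equation}
\end{thm}

For a fixed surface, the upper bound $O(T^{1+\delta})$ is classical \cite{GLZ}; see \cite{Cu} for a recent refinement. The fractal Weyl conjecture asks for a matching lower bound. A heuristic argument for it, in the range $T\le e^{M\ell/2}$ with $M$ fixed, is given in \cite[Section 6]{LMPT}. Estimate \eqref{eq:weyl} proves the lower bound in a doubly exponential range. It does not settle the conjecture, which concerns $T\to\infty$ with $\ell$ fixed.

\subsection{Main results: degenerating Schottky families}\label{ss.main}

A \emph{Schottky family} is a free group $\Gamma$ of rank $g\ge2$ of $\SL_2$-matrices, with entries holomorphic on a punctured disc and meromorphic at $0$, such that $\gamma\mapsto\gamma_z$ is an isomorphism onto a Schottky group $\Gamma_z$ for each $z\neq0$ in the disc. As in \cite{LMPT}, families in $\mathrm{PGL}_2$ reduce to this case by the substitution $z=w^2$.

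The group $\Gamma$ acts on the Bruhat--Tits tree $\cT$ of $\C(\!(t)\!)$, a subtree of the Berkovich line with edges of length one. Let $\Sigma=(V,E)$ be the quotient of a minimal invariant subtree. It is a finite graph. We will see that the stabilizer $G_v$ of a vertex above $v$ is free of finite rank $g_v$, and that it converges, after conjugation, to a Schottky group $G_{v,0}$. We call $g_v$ the \emph{genus} of $v$ and set
\[
\kappa=\sum_{v\in V}g_v .
\]
Up to the choice of a free basis, condition $(\bigstar)$ is the case $\kappa=0$.

\begin{defi}
Let $\mathsf A$ be the adjacency matrix of $\Sigma$, let $\mathsf D$ be the diagonal matrix of degrees, and let $\mathsf G=\diag(g_v)$. The \emph{Ihara zeta function} of $\Sigma$ is
\[
Z_I(\Sigma,s)=(1-y^2)^{|E|-|V|}\det\bigl((1-y^2)(I-\mathsf G)+y^2\mathsf D-y\mathsf A\bigr),\qquad y=e^{-s}.
\]
\end{defi}

For $\kappa=0$ this is the Ihara--Bass formula \cite{Ba92} for the function $Z_I$ of \cite{LMPT}. Our main result has no hypothesis on the family.

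\begin{thm}\label{thm:main}
Let $\Gamma$ be any Schottky family. There are $r>0$, a constant $c\neq0$ and a holomorphic function $H$ on $\D_r\times\D_r\times\C\times\C$ such that
\begin{equation}\label{eq:exact}
Z(\Gamma_z,\sigma)=\sigma^\kappa H(z,\bar z,\sigma,|z|^\sigma)\qquad\text{for all }0<|z|<r\text{ and }\sigma\in\C,
\end{equation}
and
\[
H(0,0,0,e^{-s})=c\,Z_I(\Sigma,s),\qquad \sigma^\kappa H(0,0,\sigma,0)=\prod_{v:\,g_v\ge1}Z(G_{v,0},\sigma).
\]
The function $Z_I(\Sigma,s)$ is a non-zero polynomial in $e^{-s}$, and $c=1$ if $\kappa=0$. In particular, uniformly for $s$ in compact sets,
\[
L^\kappa Z(\Gamma_z,s/L)=s^\kappa H(0,0,s/L,e^{-s})+O(|z|)=c\,s^\kappa Z_I(\Sigma,s)+O(1/L).
\]
\end{thm}

Thus $Z(\Gamma_z,s/L)$ has a convergent expansion in $z$, $\bar z$ and $1/L$. It has a non-zero limit if and only if $\kappa=0$. In every case, Hurwitz's theorem shows that outside $s=0$ the resonances of $\Gamma_z$, multiplied by $L$, converge with multiplicity to the zeros of $Z_I(\Sigma,s)$.

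We next recall the intermediate zeta functions of \cite{LMPT}, defined when $\kappa=0$. Write $\ell(\gamma_z)=\ell^{na}(\gamma)L+\Re\sum_{j\ge0}a_j(\gamma)z^j$, where $\ell^{na}$ is the translation length on $\cT$. Then
\[
\ell_M(\gamma,z)=\ell^{na}(\gamma)+\frac1L\Re\sum_{j=0}^Ma_j(\gamma)z^j,\qquad Z_M(\Gamma,z,s)=\prod_{[\gamma]\in\cP}\bigl(1-e^{-s\ell_M(\gamma,z)}\bigr),
\]
and $Z_M$ extends to an entire function of $s$. Theorem 1.3 of \cite{LMPT} bounds $Z(\Gamma_z,s/L)-Z_M$ by $O_\epsilon(|z|^{1-\epsilon})$ in the box $|\Re s|\le C$, $|\Im s|\le C|z|^{-M}$.

\begin{thm}\label{thm:speed}
Suppose that $\kappa=0$, and let $m_0\ge2$ be the length of a shortest cycle of $\Sigma$. Fix $C>0$ and $M\ge0$. For small $z$, and for $|\Re s|\le C$ and $|\Im s|\le CL|z|^{-M-1}$, we have
\[
|Z(\Gamma_z,s/L)-Z_M(\Gamma,z,s)|\lesssim_{C,M}\frac{|s|\,|z|^{M+1}}{L}+|z|^{m_0}.
\]
In particular, the error is $O(|z|/L)$ for $|\Im s|\le C|z|^{-M}$.
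\end{thm}

Proposition \ref{prop:sharp} shows that both terms are needed. It also shows that the error need not tend to zero once $|\Im s|$ is comparable to $L|z|^{-M-1}$, so the range is optimal too.

For the Hausdorff dimension there are three regimes.

\begin{cor}\label{cor:dim}
Let $\Gamma$ be any Schottky family, and let $z\to0$.
\begin{enumerate}
\item If $\kappa=0$, then $\delta(\Gamma_z)=L^{-1}\Psi(z,\bar z,1/L)$, where $\Psi$ is holomorphic near $0\in\C^3$ and $\Psi(0)=d_0$ is the largest real zero of $Z_I$. If $P$ is the zero of $Z_0(\Gamma,z,\cdot)$ near $d_0$, then $\delta(\Gamma_z)=P/L+O(|z|/L^2)$.
\item If $\max_vg_v=1$, let $m\ge1$ be the least length of a non-trivial non-backtracking path in $\Sigma$ whose endpoints, possibly equal, have genus one. Then
\[
\delta(\Gamma_z)=\frac{\log L-\log\log L+O(1)}{mL}.
\]
\item If $\max_vg_v\ge2$, then $\delta(\Gamma_z)\to\max_v\delta(G_{v,0})>0$.
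\end{enumerate}
\end{cor}

Part 1 sharpens \cite[Corollary 1.4]{LMPT}, and shows that the expansion in $1/L$ proposed there converges.

\begin{rem}
1. For real families, the limit in Theorem \ref{thm:main} and the estimate of Theorem \ref{thm:speed} also hold for $Z_\R$; see Subsection \ref{ss.real}. We do not treat sequences that lie on no holomorphic family, so our results do not contain those of \cite{CG,Ta}.

2. The number $1-g_v$ in $Z_I$ is the Euler characteristic of $G_v$. This agrees with the principle that a Poincar\'e series takes the value $1/\chi$ at zero, known for surfaces \cite{DR,Ch} and for non-Archimedean Schottky groups \cite{DM}.

3. Several tools are borrowed. The coordinates of Section \ref{s.prelim} are plumbing coordinates, as in the extended Schottky space \cite{GH}. Replacing the genus of a vertex by loops is standard for weighted graphs \cite{AC}. Transfer operators adapted to a graph appear in \cite{We,Ta}, and their refinement to long words is used in \cite{LMPT}. The $2\times2$ blocks behind \eqref{eq:weyl} resemble those of the Walsh model \cite{NZ}.
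\end{rem}

\subsection{Notations}
\begin{itemize}
\item $\D_r=\{|z|<r\}$. The radius $r$ is decreased finitely many times without comment.
\item $\K$ is the field of germs of meromorphic functions at $0$, and $\cO$ is the ring of holomorphic germs. They have the $t$-adic norm $|\cdot|_{na}$. The tree of $\K$ is $\cT$.
\item For a holomorphic function $f$ of one or more variables, $f^*(x)=\overline{f(\bar x)}$. For $D\subset\C$, $D^*=\{\bar w:w\in D\}$.
\item Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the family. In Subsection \ref{ss.weyl} they are absolute.
\end{itemize}

\section{Preliminaries of Schottky families}\label{s.prelim}

\subsection{Kleinian Schottky groups}
We use the following standard facts about a Schottky group $G$ with domain of discontinuity $\Omega$.

\begin{enumerate}
\item[(S1)] Non-trivial elements have trace outside $[-2,2]$. Two of them with a common fixed point commute, so they are powers of one element.
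\item[(S2)] (Maskit \cite{Ma}.) There are a free basis and Jordan domains $D_a$ with disjoint closures, indexed by the basis elements and their inverses, such that $a(\PP^1\setminus\overline{D_{a^{-1}}})=D_a$. Gluing the boundary curves of $\PP^1\setminus\bigcup D_a$ gives the closed surface $\Omega/G$. After an isotopy of this surface, the curves are smooth and avoid any given finite set of orbits.
\item[(S3)] A non-trivial finitely generated subgroup $G'<G$ is a Schottky group. If a fixed point of $\gamma\in G$ lies in its limit set, then a non-zero power of $\gamma$ lies in $G'$. Indeed, $G'$ is convex cocompact, so infinitely many powers of $\gamma$ lie in finitely many cosets of $G'$.
\end{enumerate}

We also need the equivariant form of S{\l}odkowski's theorem \cite[Theorem 1]{EKK}. Let a set with at least three points be invariant under a M\"obius group, and consider a holomorphic motion of it over a disc which conjugates this group to a M\"obius group at each parameter. Then the motion extends to a holomorphic motion of $\PP^1$ with the same equivariance. In particular, it extends by homeomorphisms of $\PP^1$.

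\subsection{The action on the tree}
The stabilizer of the Gauss point $o\in\cT$ is $\mathrm{PGL}_2(\cO)$. The edges at $o$ correspond to the points of $\PP^1(\C)$, called \emph{directions}, and $\mathrm{PGL}_2(\cO)$ acts on them by evaluation at $z=0$. An element of $\SL_2(\K)$ inverts no edge. It fixes a vertex if its trace is holomorphic at $0$. Otherwise it is hyperbolic, and translates along the line joining its two fixed points in $\PP^1(\K)$.

If $\Gamma$ has no hyperbolic element, then it fixes a vertex \cite{Se}, and we let $\cT_\Gamma$ be that vertex. Otherwise, let $\cT_\Gamma$ be the union of the axes of the hyperbolic elements. This is the minimal invariant subtree, and $\Sigma=\Gamma\backslash\cT_\Gamma$ is finite \cite{Ba93}.

\begin{lem}\label{lem:trace}
If $\gamma\in\Gamma\setminus\{1\}$ has holomorphic trace at $0$, then $(\tr\gamma)(0)\notin[-2,2]$.
\end{lem}
\begin{proof}
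A constant trace lies outside $[-2,2]$ by (S1). A non-constant trace is an open map, so a value in $[-2,2]$ at $z=0$ would force such a value at some $z\ne0$.
\end{proof}

\begin{lem}\label{lem:edge}
The edges of $\cT_\Gamma$ have trivial stabilizers.
\end{lem}
\begin{proof}
Suppose that $\alpha\ne1$ fixes an edge of $\cT_\Gamma$. By Lemma \ref{lem:trace}, after conjugation in $\mathrm{PGL}_2(\K)$ we have $\alpha(w)=\mu w$, with $\mu\in\cO$ and $0<|\mu(0)|<1$. Since $\mu$ and $\mu-1$ are units, the fixed set of $\alpha$ in $\cT$ is the line from $0$ to $\infty$.

The fixed edge lies on the axis of a hyperbolic element $\gamma\in\Gamma$, with fixed points $x_\pm$. The elements $\alpha$ and $\gamma$ are not powers of one element, so $x_\pm\notin\{0,\infty\}$ by (S1). The two lines share an edge, so $|x_+|_{na}\neq|x_-|_{na}$. After exchanging $x_\pm$ if necessary, $x_-/x_+$ is holomorphic and vanishes at $0$.

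As $j\to\infty$, $\mu^j\to0$ uniformly on a small disc. By Rouch\'e's theorem, for large $j$ the equation $\mu^j=x_-/x_+$ has a solution $z_0$ in this disc. We have $z_0\neq0$ because $\mu(0)\ne0$. At $z_0$, the elements $\alpha^j\gamma\alpha^{-j}$ and $\gamma$ share a fixed point, so they commute in $\Gamma$. Hence $\alpha^j$ preserves the set $\{x_+,x_-\}\subset\K$. It also preserves $|\cdot|_{na}$, so $\mu^j=1$. This is a contradiction.
\end{proof}

By Bass--Serre theory \cite{Se}, $\Gamma$ is the free product of the groups $G_v$ and of $\pi_1(\Sigma)$. So each $G_v$ is free of finite rank, and
\begin{equation}\label{eq:genus}
g=\kappa+|E|-|V|+1 .
\end{equation}

\subsection{The vertex groups}
For each $v\in V$, choose a lift $\tilde v\in\cT_\Gamma$ and $P_v\in\mathrm{PGL}_2(\K)$ with $P_vo=\tilde v$. We use $P_v$ to identify $\tilde v$ with $o$, and its stabilizer $G_v$ with a subgroup of $\SL_2(\cO)$. Then $G_{v,z}$ is defined for all $z\in\D_r$, including $z=0$.

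\begin{lem}\label{lem:vertex}
If $g_v\ge1$, then $G_{v,0}$ is a Schottky group of rank $g_v$. The directions of the edges of $\cT_\Gamma$ at $\tilde v$ lie in its domain of discontinuity.
\end{lem}
\begin{proof}
By Lemma \ref{lem:trace}, each $h\in G_v\setminus\{1\}$ is loxodromic at every $z\in\D_r$. So its fixed points are holomorphic maps $\D_r\to\PP^1$.

Choose one edge $\tilde e$ in each $G_v$-orbit of edges of $\cT_\Gamma$ at $\tilde v$. It lies on the axis of a hyperbolic element of $\Gamma$. Let $\xi_e\in\PP^1(\K)$ be the end of this axis reached through $\tilde e$. There are finitely many $\xi_e$, so we may assume that they are holomorphic maps $\D_r\to\PP^1$. The value $\xi_e(0)$ is the direction of $\tilde e$.

Let $\mathcal X$ consist of the fixed points of non-trivial elements of $G_v$ and of the maps $h\xi_e$, $h\in G_v$. We claim that distinct members of $\mathcal X$ never take the same value. For $z\ne0$ this follows from (S1), since all of them are fixed points of elements of $\Gamma$. Consider $z=0$. Non-commuting $h,h'\in G_v$ have no common fixed point there, since otherwise $(\tr[h,h'])(0)=2$, contradicting Lemma \ref{lem:trace}. Commuting elements have the same two distinct fixed points. By Lemma \ref{lem:edge}, the directions $(h\xi_e)(0)$ are pairwise distinct and are fixed by no non-trivial element. This proves the claim.

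Thus $\mathcal X$ is an equivariant holomorphic motion over $\D_r$. It has at least three points because $g\ge2$. Fix $z_0\ne0$. By \cite{EKK}, a homeomorphism of $\PP^1$ conjugates $G_{v,z_0}$ to $G_{v,0}$ and sends $\xi_e(z_0)$ to $\xi_e(0)$. No power of a hyperbolic element lies in $G_v$. So, by (S3), $G_{v,z_0}$ is a Schottky group whose domain of discontinuity contains $\xi_e(z_0)$. The lemma follows.
\end{proof}

\subsection{A uniform Schottky figure}\label{ss.figure}
Let $\Sigma^+$ be the graph $\Sigma$ with $g_v$ loops attached at each vertex $v$. A \emph{letter} is an oriented edge of $\Sigma^+$. We call it an \emph{edge} if it comes from $\Sigma$, and a \emph{loop} otherwise. A letter $a$ has origin $\partial_-a$, endpoint $\partial_+a$ and reverse $\bar a$. Set $\epsilon_a=1$ for edges and $\epsilon_a=0$ for loops. Write $a\to b$ if $\partial_+a=\partial_-b$ and $b\ne\bar a$. We attach to each letter a Jordan domain $D_a$ and a M\"obius map $\phi_a\in\mathrm{PGL}_2(\K)$.

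For the loops at $v$, apply (S2) to $G_{v,0}$, with curves that avoid the directions of $\cT_\Gamma$. This gives the domains $D_a$ and a basis of $G_v$. Let $\phi_a\in\SL_2(\cO)$ run over the basis elements and their inverses.

For an edge $e$ with origin $v$, let $\tilde e$ be the lift at $\tilde v$ whose direction $x_e$ lies outside the domains of the loops at $v$. It exists by Lemma \ref{lem:vertex}. Let $D_e$ be a small disc centered at $x_e$. We arrange that the domains of the letters with origin $v$ have disjoint closures. After multiplying $P_v$ by a constant matrix, these closures lie in $\C$. By Lemma \ref{lem:edge}, a unique $\gamma_e\in\Gamma$ takes the reverse of the chosen lift of $\bar e$ to $\tilde e$. Put
\[
\phi_e=P_{\partial_-e}^{-1}\,\gamma_e\,P_{\partial_+e},\qquad\text{so that }\phi_{\bar e}=\phi_e^{-1}.
\]
By Bass--Serre theory, multiplying these maps along paths identifies $\pi_1(\Sigma^+)$ with $\Gamma$. In particular, non-trivial conjugacy classes correspond to closed paths $a_1\to\dots\to a_n\to a_1$ up to rotation.

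\begin{prop}\label{prop:figure}
If $a\to b$, then $\phi_{a,z}(w)$ is holomorphic and bounded on $\D_r\times D_b$, with values in a compact subset of $D_a$. Moreover,
\[
\phi_{a,z}'(w)=z^{\epsilon_a}e^{\tau_{ab}(z,w)}
\]
with $\tau_{ab}$ holomorphic and bounded on $\D_r\times D_b$. For an edge $e$, the map $\phi_{e,0}$ is the constant $x_e$ on $D_b$.
\end{prop}
\begin{proof}
For a loop, $\phi_{a,0}(\overline{D_b})\subset D_a$ by (S2), and this persists for small $z$.

For an edge, $\phi_e$ moves $o$ to its neighbor in the direction $x_e$. By the Cartan decomposition, $\phi_{e,z}(w)=k_{1,z}(z\,k_{2,z}(w))$ with $k_1,k_2\in\mathrm{PGL}_2(\cO)$ and $k_{1,0}(0)=x_e$. Applying this to $\phi_e^{-1}$ gives $k_{2,0}^{-1}(\infty)=x_{\bar e}$. Since $x_{\bar e}\notin\overline{D_b}$, the function $k_{2,z}$ is bounded near $\overline{D_b}$ for small $z$. This gives the assertions on $\phi_e$.

In both cases $z^{-\epsilon_a}\phi'_{a,z}$ is holomorphic and non-zero on a simply connected neighborhood of $\{0\}\times\overline{D_b}$, so it has a logarithm.
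\end{proof}

For a closed path $a_1\to\dots\to a_n\to a_1$ representing $\gamma$, the map $\phi_{a_1}\circ\dots\circ\phi_{a_n}$ has a unique fixed point in $D_{a_1}$, holomorphic in $z\in\D_r$. Let $\tau_\gamma(z)$ be the sum of the $\tau_{ab}$ along the corresponding periodic orbit. Then $\ell^{na}(\gamma)$ is the number of edges in the path, and
\begin{equation}\label{eq:mult}
q_\gamma(z)=z^{\ell^{na}(\gamma)}e^{\tau_\gamma(z)},\qquad|\tau_\gamma(z)|\lesssim n.
\end{equation}

\section{Convergence of zeta function}

\subsection{The transfer operator}
Let $\cH(D_a)$ be the Hardy space $H^2$ of the bidisc, transported to $D_a\times D_a^*$ by a Riemann map of $D_a$ and its conjugate. Suppose that $\Phi$ is a holomorphic map of $D_b\times D_b^*$ into a fixed compact subset of $D_a\times D_a^*$, and that $W$ is bounded and holomorphic. Expansion in monomials shows that $u\mapsto W\cdot u\circ\Phi$ has trace norm $\lesssim\|W\|_\infty$ and depends holomorphically on parameters. If $a=b$, its trace is $W(p)/\det(1-d\Phi(p))$, where $p$ is the fixed point \cite{Ru,GLZ}. We also use the inequality \cite{Si}
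\begin{equation}\label{eq:lip}
|\det(1-A)-\det(1-B)|\le\|A-B\|_1\exp(1+\|A\|_1+\|B\|_1).
\end{equation}

For $z,\zeta\in\D_r$ and $\sigma,y\in\C$, define $\cL$ on $\cH=\bigoplus_a\cH(D_a)$ by
\[
(\cL u)_b(w,\omega)=\sum_{a\to b}y^{\epsilon_a}\exp\Bigl(\frac\sigma2\bigl(\tau_{ab}(z,w)+\tau_{ab}^*(\zeta,\omega)\bigr)\Bigr)\,u_a\bigl(\phi_{a,z}(w),\phi^*_{a,\zeta}(\omega)\bigr).
\]
The four parameters are independent. By Proposition \ref{prop:figure}, $F(z,\zeta,\sigma,y)=\det(1-\cL)$ is holomorphic on $\D_r^2\times\C^2$. Expanding $\log\det$ in traces, and grouping closed paths by their primitive class, gives
\begin{equation}\label{eq:euler}
F=\prod_{[\gamma]\in\cP}\ \prod_{k_1,k_2\ge0}\Bigl(1-y^{\ell^{na}(\gamma)}e^{\sigma(\tau_\gamma(z)+\tau_\gamma^*(\zeta))/2}\,q_\gamma(z)^{k_1}q^*_\gamma(\zeta)^{k_2}\Bigr)
\end{equation}
wherever the product converges absolutely. By \eqref{eq:mult} and analytic continuation in $\sigma$,
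\begin{equation}\label{eq:F}
Z(\Gamma_z,\sigma)=F(z,\bar z,\sigma,|z|^\sigma),\qquad F(0,0,\sigma,0)=\prod_{v:\,g_v\ge1}Z(G_{v,0},\sigma).
\end{equation}

\subsection{The zero at the origin}
Write $\cH=\cC\oplus\cH'$, where $\cC$ consists of the vectors with constant components and $\cH'$ is its orthogonal complement. Split $\cC=\cC_+\oplus\cC_-$ as follows. A vector of $\cC_+$ satisfies $u_{\bar a}=u_a$ on loops and is arbitrary on edges. A vector of $\cC_-$ satisfies $u_{\bar a}=-u_a$ on loops and vanishes on edges. Thus $\dim\cC_-=\kappa$.

For $\sigma=0$, $u\in\cC$ and any $z,\zeta,y$, we have
\begin{equation}\label{eq:const}
(\cL u)_b=(Su)(\partial_-b)-y^{\epsilon_b}u_{\bar b},\qquad\text{where }(Su)(v)=\sum_{\partial_+a=v}y^{\epsilon_a}u_a .
\end{equation}
Hence at $\sigma=0$ the operator $\cL$ preserves $\cC_+$ and is the identity on $\cC_-$. Let $\Pi$ be the projection onto $\cC_-$ along $\cC_+\oplus\cH'$. Then
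\[
\cM=(1-\cL)(1-\Pi)+\sigma^{-1}(1-\cL)\Pi
\]
is holomorphic across $\sigma=0$, and $\cM-1$ is of trace class. Since $1-\cL=\cM(1-\Pi+\sigma\Pi)$, we obtain
\begin{equation}\label{eq:H}
F=\sigma^\kappa H,\qquad H=\det\cM .
\end{equation}

The difficulty is to show that no further power of $\sigma$ divides $F$ at $z=\zeta=0$. This is the purpose of the next lemma, in which $\phi_a$ means $\phi_{a,0}$.

\begin{lem}\label{lem:harmonic}
Let $a,b$ range over the loops at a vertex of positive genus. Let $u_a$ be complex-valued real-analytic functions on $D_a$, and let $c_a,k_a$ be constants with $c_{\bar a}=-c_a$ and $k_{\bar a}=k_a$. Suppose that
\begin{equation}\label{eq:coh}
u_b=k_b+\sum_{a\ne\bar b}h_a\quad\text{on }D_b,\qquad\text{where }h_a=u_a\circ\phi_a+c_a\log|\phi_a'| .
\end{equation}
Then all $c_a$ vanish and all $u_a$ are constant.
\end{lem}
\begin{proof}
The equation extends each $u_b$ analytically to a neighborhood of $\overline{D_b}$. Applying the Laplacian gives $\Delta u_b=\sum_{a\neq\bar b}|\phi_a'|^2(\Delta u_a)\circ\phi_a$. Therefore
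\[
\sum_b\int_{D_b}|\Delta u_b|\le\sum_a\sum_{b\ne\bar a}\int_{\phi_a(D_b)}|\Delta u_a| .
\]
For fixed $a$, the sets $\phi_a(D_b)$ are disjoint and relatively compact in $D_a$. So $\Delta u_a$ vanishes on a non-empty open set, and by analyticity $u_a$ is harmonic.

Now $h_a$ is harmonic near $\C\setminus D_{\bar a}$, and $h_a+2c_a\log|w|$ is harmonic at infinity. Since $\sum c_a=0$, the function $h=\sum_ah_a$ is harmonic near $\PP^1\setminus\bigcup D_a$. Near $\partial D_b$, equation \eqref{eq:coh} reads $h=h_{\bar b}+u_b-k_b$. We compose with $\phi_b$ and use $\log|\phi'_{\bar b}\circ\phi_b|=-\log|\phi_b'|$. This gives, near $\partial D_{\bar b}$,
\[
h\circ\phi_b=u_{\bar b}+c_b\log|\phi_b'|+u_b\circ\phi_b-k_b=u_{\bar b}+h_b-k_{\bar b}=h .
\]
Thus $h$ descends to a harmonic function on the closed surface uniformized by $G_{v,0}$, and so it is constant.

The identity $h_a=h-\sum_{a'\ne a}h_{a'}$ now extends $h_a$ harmonically across $D_{\bar a}$. A harmonic function on $\C$ of logarithmic growth is constant. Hence $c_a=0$ and $u_a$ is constant.
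\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
In view of \eqref{eq:F} and \eqref{eq:H}, it remains to compute $\det\cM$ at $z=\zeta=\sigma=0$ and to show that $Z_I\neq0$. At this point $\cM$ preserves $\cC_+$. We compute its determinants on $\cC_+$ and on $\cH/\cC_+$.

\emph{The subspace $\cC_+$.} We follow Bass's computation \cite{Ba92}. By \eqref{eq:const}, $\cM=J-\iota S$ on $\cC_+$, where
\[
(Ju)_b=u_b+y^{\epsilon_b}u_{\bar b},\qquad(\iota f)_b=f(\partial_-b)\quad\text{for }f\in\C^V.
\]
We have $\det J=2^\kappa(1-y^2)^{|E|}$. For $y\ne\pm1$, the vector $J^{-1}\iota f$ equals $f(v)/2$ on the loops at $v$, and $(f(\partial_-e)-yf(\partial_+e))/(1-y^2)$ on an edge $e$. Hence
\[
SJ^{-1}\iota=\mathsf G+\frac{y\mathsf A-y^2\mathsf D}{1-y^2},\qquad
\det\cM|_{\cC_+}=\det J\cdot\det(I-SJ^{-1}\iota)=2^\kappa Z_I(\Sigma,s).
\]
In particular, $Z_I$ is a polynomial in $y=e^{-s}$.

\emph{The quotient $\cH/\cC_+$.} Let $u\in\cH(D_e)$ for an edge $e$. Since $\phi_{e,0}$ is constant, $\cL u$ is the constant $y\,u(x_e,\bar x_e)$ on the letters $b$ with $e\to b$, and is zero elsewhere. This vector lies in $\cC_+$. So $\cM$ induces the identity on the image of $\bigoplus_e\cH(D_e)$.

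On the remaining quotient, $\cM$ is a direct sum of operators $\cM_v$, one for each vertex of positive genus. The operator $\cM_v$ acts on the sum of the spaces $\cH(D_a)$ over the loops at $v$, modulo constants with $k_{\bar a}=k_a$. It does not depend on $y$.

Represent a vector of $\ker\cM_v$ as $u+(c_a)$, with $u\in\cH'$ and $(c_a)\in\cC_-$. On $\cC_-$ we have $\cM=-\partial_\sigma\cL$. Restricted to $\omega=\bar w$, the kernel equation is therefore exactly \eqref{eq:coh}. By Lemma \ref{lem:harmonic}, $c_a=0$ and $u_a(w,\bar w)$ is constant. Then $u_a$ is constant, so $u=0$. Thus $\cM_v$ is injective. Since $\cM_v-1$ is of trace class, $\det\cM_v\neq0$. We conclude that
\[
H(0,0,0,e^{-s})=c\,Z_I(\Sigma,s),\qquad c=2^\kappa\prod_{v:\,g_v\ge1}\det\cM_v\neq0 .
\]

Finally, the symmetric matrix $(1-y^2)(I-\mathsf G)+y^2\mathsf D-y\mathsf A$ is the graph Laplacian at $y=1$, and its kernel consists of the constants. The entries of its derivative at $y=1$ sum to $2(|E|-|V|+\kappa)=2(g-1)\ne0$, by \eqref{eq:genus}. So its determinant has a simple zero at $y=1$, and $Z_I$ is not identically zero. \qed

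\subsection{Proof of Corollary \ref{cor:dim}}
We use that $\delta(\Gamma_z)$ is the abscissa of convergence of $\sum_{[\gamma]}e^{-\sigma\ell(\gamma_z)}$.

\emph{Part 1.} By \eqref{eq:mult}, $\ell(\gamma_z)=\ell^{na}(\gamma)(L+O(1))$ uniformly in $\gamma$. Hence $L\delta(\Gamma_z)\to d_0$. The graph $\Sigma$ is connected, has no vertex of degree one and is not a cycle, so its non-backtracking matrix is irreducible. By the Perron--Frobenius theorem, $d_0$ is a simple zero of $Z_I$. The implicit function theorem gives a holomorphic solution $s=\Psi(z,\zeta,u)$ of $H(z,\zeta,us,e^{-s})=0$ near $d_0$, and $L\delta(\Gamma_z)=\Psi(z,\bar z,1/L)$.

By \eqref{eq:euler}, $H(0,0,s/L,e^{-s})=Z_0(\Gamma,z,s)$, so $P=\Psi(0,0,1/L)$. Also by \eqref{eq:euler}, $H(z,\zeta,0,e^{-s})$ is $Z_I(\Sigma,s)$ times a product which converges and is non-zero for $s$ near $d_0$ and small $z,\zeta$. Hence $\Psi(z,\zeta,0)=d_0$, and so $\Psi(z,\bar z,u)-\Psi(0,0,u)=O(|zu|)$.

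\emph{Part 2.} A path as in the statement exists by \eqref{eq:genus}, since $g\geq2$. Between two edges, a path in $\Sigma^+$ follows a power $a^j$ of a single loop. The discs $D_e$ stay away from the fixed points of $\phi_{a,z}$. Hence $|(\phi_{a,z}^j)'|\asymp e^{-j\ell(\phi_{a,z})}$ on them, and $\ell(\phi_{a,z})\asymp1$. A closed path with $n\ge1$ edges and $k$ loops therefore satisfies
\[
nL-Cn+k/C\le\ell(\gamma_z)\le nL+Cn+Ck .
\]
For $0<\sigma\le1$, summing over the power at one visit to a vertex of genus one gives a factor comparable to $1/\sigma$. Successive visits are at least $m$ edges apart. So the sum of $e^{-\sigma\ell(\gamma_z)}$ over the classes with $n$ edges is at most $(Ce^{-\sigma L}\sigma^{-1/m})^n$.

Conversely, one can go back and forth along a shortest path between vertices of genus one, inserting any non-zero power of the loop at each end. For $n\in2m\Z_{>0}$, these classes contribute at least $(C^{-1}e^{-\sigma L}\sigma^{-1/m})^n$. The classes with $n=0$ contribute a finite amount. Thus $\delta(\Gamma_z)$ lies between the solutions of $e^{-m\sigma L}=C^{\pm m}\sigma$. Both are $(\log L-\log\log L+O(1))/(mL)$.

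\emph{Part 3.} By Theorem \ref{thm:main}, $Z(\Gamma_z,\sigma)\to\prod_vZ(G_{v,0},\sigma)$ locally uniformly in $\Re\sigma>0$. Each $Z(G,\cdot)$ vanishes at $\delta(G)\le2$ and has no zero to the right of it. Hurwitz's theorem gives the result. \qed

\subsection{The $\SL_2(\R)$ case}\label{ss.real}
Suppose that $\Gamma_z<\SL_2(\R)$ for $z>0$. The Euler products give $Z(\sigma)=\prod_{k\ge0}Z_\R(\sigma+k)^{k+1}$. Hence
\[
Z_\R(\Gamma_z,\sigma)=Z(\Gamma_z,\sigma)\,\frac{Z(\Gamma_z,\sigma+2)}{Z(\Gamma_z,\sigma+1)^2}.
\]
The groups $G_{v,0}$ have real traces, so they are Fuchsian Schottky groups and $\delta(G_{v,0})<1$. By \eqref{eq:F}, for $\sigma=s/L$ with $s$ bounded, the last quotient is a non-zero constant plus $O(1/L)$. So $L^\kappa Z_\R(\Gamma_z,s/L)=c's^\kappa Z_I(\Sigma,s)+O(1/L)$ with $c'\ne0$.

If $\kappa=0$, then by \eqref{eq:mult} the quotient is $1+O(|z|^{m_0})$ for $|\Re s|\le C$, uniformly in $\Im s$. Since $Z_M$ is bounded there, as we show next, Theorem \ref{thm:speed} holds for $Z_\R$ as well.

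\section{Speed of convergence}

In this section $\kappa=0$, so every letter is an edge. We put $\sigma=s/L$. The graph $\Sigma$ is bipartite, because $\SL_2(\K)$ preserves the parity of vertices. Hence $m_0\ge2$.

\subsection{Proof of Theorem \ref{thm:speed}}
Let $N=M+1$. For a path $\mathbf b=(b_0\to\dots\to b_N)$, put $\phi_{\mathbf b}=\phi_{b_0}\circ\dots\circ\phi_{b_{N-1}}:D_{b_N}\to D_{b_0}$. Given weights $W=(W_{a\mathbf b})$, define an operator on $\bigoplus_{\mathbf b}\cH(D_{b_N})$ by
\[
(\cL_Wu)_{\mathbf b}(w,\omega)=\sum_{a\to b_0}W_{a\mathbf b}(w,\omega)\,u_{ab_0\dots b_{N-1}}\bigl(\phi_{b_{N-1},z}(w),\phi^*_{b_{N-1},\bar z}(\omega)\bigr).
\]
Its periodic orbits are the same closed paths as before, with the same multipliers. Let $f_{a\mathbf b}(z,w)=\tau_{ab_0}(z,\phi_{\mathbf b,z}(w))$ and
\[
W_{a\mathbf b}=\exp\Bigl(-s+\frac\sigma2\bigl(f_{a\mathbf b}(z,w)+f^*_{a\mathbf b}(\bar z,\omega)\bigr)\Bigr).
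\]
The trace formula gives $\det(1-\cL_W)=Z(\Gamma_z,\sigma)$.

By Proposition \ref{prop:figure}, $\partial_w\phi_{\mathbf b}$ is divisible by $z^N$. Therefore
\begin{equation}\label{eq:taylor}
f_{a\mathbf b}(z,w)=\theta_{a\mathbf b}(z)+O(|z|^{M+1}),
\end{equation}
where $\theta_{a\mathbf b}$ is a polynomial of degree at most $M$ that does not depend on $w$. Consider the constant weights $W^\flat_{a\mathbf b}=\exp(-s+\sigma\Re\theta_{a\mathbf b}(z))$. They are bounded for $|\Re s|\le C$, uniformly in $\Im s$. In the stated range $|\sigma||z|^{M+1}\lesssim1$, so $\|W-W^\flat\|_\infty\lesssim|\sigma||z|^{M+1}$. By \eqref{eq:lip},
\begin{equation}\label{eq:compare}
|Z(\Gamma_z,\sigma)-\det(1-\cL_{W^\flat})|\lesssim|\sigma||z|^{M+1}.
\end{equation}

By \eqref{eq:taylor}, the sum of the $\theta_{a\mathbf b}$ along a closed path is the Taylor polynomial of degree $M$ of $\tau_\gamma$. So the product of the weights $W^\flat$ along the path is $e^{-s\ell_M(\gamma,z)}$. It follows that $Z_M=\det(I-W^\flat)$, where $W^\flat$ is viewed as a finite matrix. In particular, $Z_M$ is bounded for $|\Re s|\le C$. It also follows that
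\begin{equation}\label{eq:R}
\det(1-\cL_{W^\flat})=Z_M\cdot R,\qquad R=\prod_{[\gamma]\in\cP}\ \prod_{k_1+k_2\ge1}\bigl(1-e^{-s\ell_M(\gamma,z)}q_\gamma^{k_1}\bar q_\gamma^{\,k_2}\bigr),
\end{equation}
first for large $\Re s$. For a suitable $C_1$, there are at most $C_1^n$ classes with $\ell^{na}=n$. Each of them has $|q_\gamma|\le(C_1|z|)^n$, and $|e^{-s\ell_M}|\le C_1^n$ when $\Re s\ge-C$. So, for small $z$, the product $R$ converges on $\Re s\ge-C$, the identity \eqref{eq:R} holds there, and $R=1+O(|z|^{m_0})$. Together with \eqref{eq:compare}, this proves the theorem. \qed

\subsection{Optimality}
Let $\Gamma$ be generated by $\alpha=\diag(z,z^{-1})$ and a constant conjugate of $\diag(z^2,z^{-2})$ with fixed points $\pm1$. For small $z$ this is a Schottky family. Its graph consists of two cycles, of lengths $2$ and $4$, joined at a vertex. Thus $\kappa=0$, $m_0=2$, and only the classes of $\alpha^{\pm1}$ have $\ell^{na}=2$. Let $\Gamma'_z=\Gamma_{z\exp(z^{M+1})}$.

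\begin{prop}\label{prop:sharp}
There is $\epsilon_0>0$, depending on $M$, such that the following holds for small $z>0$. If $z^{-M}\le T\le\epsilon_0Lz^{-M-1}$, then for one of the families $\Gamma,\Gamma'$ and some $s\in i[T,T+2\pi]$, the error in Theorem \ref{thm:speed} is at least $Tz^{M+1}/(2L)$.

If $M\ge2$ and $s$ is fixed with $Z_I(\Sigma,s)\ne0$, the error for $\Gamma$ is comparable to $z^{m_0}$.
\end{prop}
\begin{proof}
Put $\xi=Tz^{M+1}/L$, so that $z/L\le\xi\le\epsilon_0$. The two families have the same $\ell_M$, hence the same $Z_M$. At the next order, $\ell'_{M+1}=\ell_{M+1}-\ell^{na}z^{M+1}/L$.

By the previous subsection, $Z_{M+1}(\Gamma,z,s)=p_\sigma(e^{-s})$, where $p_\sigma(y)$ is a polynomial of bounded degree. For imaginary $\sigma$, its coefficients and their $\sigma$-derivatives are bounded. The coefficient of $y^2$ is $-2$. Moreover,
\[
Z_{M+1}(\Gamma',z,s)=p_\sigma\bigl(e^{-s}e^{\sigma z^{M+1}}\bigr).
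\]
As $s$ runs over $i[T,T+2\pi]$, the point $y=e^{-s}$ runs over the unit circle, while the coefficients change by $O(1/L)$. So the mean value of $y^{-1}p'_\sigma(y)$ is $-4+O(1/L)$, and $|p_\sigma'(y)|\ge3$ at some such $s$. At this $s$ the two functions $Z_{M+1}$ differ by at least $2\xi$, if $\epsilon_0$ is small.

By Theorem \ref{thm:speed} with $M+1$, each Selberg zeta function is within $O(z\xi+z^2)=o(\xi)$ of its own $Z_{M+1}$. So the two Selberg zeta functions differ by at least $\xi$, and they cannot both be closer than $\xi/2$ to $Z_M$.

The last assertion follows from \eqref{eq:compare} and \eqref{eq:R}, since $R=1-4z^2e^{-2s}+O(z^4)$.
\end{proof}

\section{Examples}

\subsection{Families with vertices of positive genus}
Both families below are Schottky for small $z$, by Klein's combination theorem.

\begin{exam}
Take the constant matrix $\diag(2,1/2)$ and a constant conjugate of $\diag(z,z^{-1})$ with fixed points $\pm1$. Then $\Sigma$ is a cycle of length two, with one vertex of genus one. We obtain
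\[
L\,Z(\Gamma_z,s/L)\to-2c\,s\,e^{-2s}(1-e^{-2s}),\qquad\delta(\Gamma_z)\sim\frac{\log L}{2L}.
\]
\end{exam}

\begin{exam}
Let $G$ and $G'$ be Schottky groups of rank two, acting discontinuously at $0$ and at $\infty$ respectively. Let $\Gamma_z$ be generated by $G$ and the conjugate of $G'$ by $w\mapsto zw$. Then $\Sigma$ is a single edge whose endpoints have genus two, and
\[
L^4Z(\Gamma_z,s/L)\to c\,s^4(1-4e^{-2s}).
\]
So there is a chain of resonances near $(\log2+\pi i\Z)/L$, although $\delta(\Gamma_z)$ does not tend to zero.
\end{exam}

\subsection{Symmetric three-funnel surface}
Let $\nu>0$ be small and put $\lambda=4\nu$. In the upper half-plane, let $\mathsf r$ be the reflection in the geodesic $|u|=\sqrt\nu$. Let $\rho(u)=(1+u)/(1-3u)$, a rotation of order three permuting $0,1,-1$. Then $\langle\mathsf r,\rho\rangle=\Z/2*\Z/3$. The kernel of its abelianization onto $\Z/6$ is $\Gamma(\ell)$, where $\ell$ is the translation length of $\mathsf r\rho\mathsf r\rho^{-1}$.

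In the boundary coordinate $x=u/\nu$, the elements $\mathsf r\rho^a$ with $a=\pm1$ act by
\[
f_a(x)=a-\frac{\lambda x}{1+a\nu x},\qquad f_a'=-\lambda e^{\tau_a},\qquad\tau_a(x)=-2\log(1+a\nu x).
\]
On $U=\{|x|<4\}$ we have $f_a=a+O(\lambda)$. Evaluating the derivative of $f_1f_{-1}$ at its fixed point gives $\ell=2\log(1/\lambda)-\lambda+O(\lambda^2)$. Equivalently,
\begin{equation}\label{eq:lambda}
2\log(1/\lambda)=\ell+e^{-\ell/2}+O(e^{-\ell}).
\end{equation}

For a character $\chi$ of $\Z/6$, put $\chi_a=\chi(\mathsf r\rho^a)$. Define $\cN_su=\sum_a\chi_ae^{s\tau_a}\,u\circ f_a$ on $H^2(U)$. Closed geodesics correspond to closed non-backtracking paths in the theta graph, and these are the periodic orbits of the $\Z/6$-extension of the shift on two symbols. Summing the trace formula over $\chi$ gives the factorization of \cite{BW}:
\[
Z_\R(\Gamma(\ell),s)=\prod_\chi d_\chi(s),\qquad d_\chi(s)=\det(1-\lambda^s\cN_s).
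\]

\begin{proof}[Proof of the first part of Theorem \ref{thm:funnel}]
On $f_b(U)$ we have $\log|f_a'|=\log\lambda-2\nu ab+O(\lambda^2)$. By Bowen's formula, the pressure of $\delta\log|f'|$ vanishes, so
\[
\delta\log\lambda+\log(2\cosh2\nu\delta)+O(\delta\lambda^2)=0 .
\]
Hence $\delta=\log2/(\log(1/\lambda)+O(\lambda^2))$, and \eqref{eq:lambda} gives the formula for $\delta$.

For bounded $s$ we have $\lambda^{s/\ell}=e^{-s/2}+O(\lambda/\ell)$ and $\|\cN_{s/\ell}-\cN_0\|_1=O(\lambda/\ell)$. By \eqref{eq:lip}, $Z_\R(\Gamma(\ell),s/\ell)$ is within $O(\lambda/\ell)$ of $\prod_\chi\det(1-e^{-s/2}\cN_0)$. In the Euler product of the latter, the factors with $k=0$ give
\[
\prod_\chi\bigl(1-e^{-s/2}(\chi_1+\chi_{-1})\bigr)=(1-4e^{-s})(1-e^{-s})^2 .
\]
The factors with $k\ge1$ give $1+O(\lambda^2)$, as in \eqref{eq:R}, because every cycle of the theta graph has at least two edges.
\end{proof}

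\subsection{Fractal Weyl bounds}\label{ss.weyl}
Fix $\chi$ and an integer $1\le n\le3/\lambda$. For $v\in\{\pm1\}^{n-1}$, write $f_v=f_{v_1}\circ\dots\circ f_{v_{n-1}}$. We refine $\cN_s$ to an operator $\cN$ on the orthogonal sum of $2^n$ copies of $H^2(U)$:
\[
(\cN u)_{vb}(x)=\sum_{a=\pm1}W_{avb}(x)\,u_{av}(f_bx),\qquad W_{avb}(x)=\chi_ae^{s\tau_a(f_vf_bx)} .
\]
The trace formula gives $d_\chi(s)=\det(1-\lambda^s\cN)$. Each row and each column of $\cN$ has two non-zero blocks, so bounds on the blocks give norm bounds that are uniform in $n$.

Since $n\lambda\le3$, we have on $U$
\begin{equation}\label{eq:dist}
|f_v'|=\lambda^{n-1}e^{O(n\lambda)}\asymp\lambda^{n-1}.
\end{equation}
Put $\varepsilon=|s|\lambda^n$. The number $\tau_a(f_vb)$ is real and $O(\lambda)$. By \eqref{eq:dist}, $\tau_a(f_vf_bx)$ differs from it by $O(\lambda^{n+1})$. So, for $|\Re s|\le7$ and $\varepsilon\lambda\le1$,
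\begin{equation}\label{eq:W}
|W_{avb}(0)|\asymp1,\qquad W_{avb}(x)=W_{avb}(0)(1+O(\varepsilon\lambda)).
\end{equation}

\begin{lem}\label{lem:jensen}
Let $t\in\R$ with $|t|+7\le\lambda^{-n-1}$. Then $d_\chi$ has $O(2^n\ell)$ zeros in the disc $|s-2-it|\le4$. Its argument changes by $O(2^n\ell)$ along any zero-free segment of $[-1,2]+it$ that ends at $2+it$.
\end{lem}
\begin{proof}
Taylor expansion at $b$ approximates $u\mapsto u\circ f_b$ by an operator of rank $k$, with error $\lesssim(C\lambda)^k$. By \eqref{eq:W}, the singular values of $\cN$ beyond the first $2^{n+1}k$ are $\lesssim(C\lambda)^k$. So, for $|s-2-it|\le5$,
\[
\log|d_\chi(s)|\lesssim2^n\sum_{k\ge0}\log\bigl(1+C\lambda^{-3}(C\lambda)^k\bigr)\lesssim2^n\ell .
\]
The trace formula gives $d_\chi=1+O(\lambda^2)$ on $\Re s\ge2$. The first claim follows from Jensen's formula. The second follows from Jensen's formula applied to $d_\chi(\cdot+it)+d_\chi^*(\cdot-it)$, whose real zeros are the zeros of $\Re d_\chi$ on the segment \cite[\S9.4]{Ti}.
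\end{proof}

\begin{prop}\label{prop:count}
There is an absolute constant $\eta\in(0,1)$ such that the following holds for large $\ell$. Define $\sigma_0\in(-1,0)$ by $\lambda^{\sigma_0}=\eta/\lambda$. Suppose that $1\le n\le3/\lambda$ and
\[
\eta^{-2}\lambda^{1-n}\le T_1<T_2\le\eta\lambda^{-n}/2 .
\]
Then the number of zeros of $Z_\R(\Gamma(\ell),s)$ with $\Re s>\sigma_0$ and $T_1<\Im s\le T_2$ is
\[
\frac{3\cdot2^n}{2\pi}\bigl(\ell+O(\lambda)\bigr)(T_2-T_1)+O(2^n\ell).
\]
\end{prop}
\begin{proof}
Let $s\in\sigma_0+i[T_1,T_2]$ and $y=\lambda^s$. Then $|y|=\eta/\lambda$ and $\lambda/\eta^2\le\varepsilon\le\eta$. Until $\eta$ is chosen, the implied constants do not depend on it.

Split each copy of $H^2(U)$ into the constants (index $0$) and the functions vanishing at $0$ (index $1$). This splits $\cN$ into four parts, where $\cN_{ij}$ maps index $j$ to index $i$. From \eqref{eq:W} and $f_b=b+O(\lambda)$ we obtain
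\[
\|\cN_{01}\|\lesssim1,\qquad\|\cN_{10}\|\lesssim\varepsilon\lambda,\qquad\|\cN_{11}\|\lesssim\lambda,\qquad\|\cN_{11}\|_1\lesssim2^n\lambda .
\]
For the last two bounds, note that a block of $\cN_{11}$ sends $(x/4)^k$ to a function of size $O(k2^{-k}\lambda)$.

Up to permutations of rows and columns, $\cN_{00}$ is the direct sum over $v$ of the $2\times2$ matrices $A_v=(\chi_ae^{s\tau_a(f_vb)})_{b,a}$. We have
\[
\det A_v=\chi_1\chi_{-1}e^{s\beta_v}(1-e^{-s\Delta_v}),
\]
where $\beta_v=\tau_1(f_v(1))+\tau_{-1}(f_v(-1))$ is real and $O(\lambda)$, and
\[
\Delta_v=\int_{-1}^1\bigl((\tau_1-\tau_{-1})\circ f_v\bigr)'(x)\,dx .
\]
The integrand has constant sign and, by \eqref{eq:dist}, has size $\asymp\lambda^n$. So $|\Delta_v|\asymp\lambda^n$. For small $\eta$ we get $1-e^{-s\Delta_v}=s\Delta_v(1+O(\eta))$, and therefore $\|\cN_{00}^{-1}\|\lesssim1/\varepsilon$.

It follows that $\|(y\cN_{00})^{-1}\|\lesssim1/(|y|\varepsilon)\le\eta$. For small $\eta$, the operator $1-y\cN_{00}$ is then invertible, with inverse of norm $\lesssim1/(|y|\varepsilon)$. The Schur complement formula gives
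\[
d_\chi(s)=\det(-y\cN_{00})\,\det\bigl(1-(y\cN_{00})^{-1}\bigr)\,\det(1-Q),
\]
where $Q=y\cN_{11}+y^2\cN_{10}(1-y\cN_{00})^{-1}\cN_{01}$. The factors of $\varepsilon$ cancel in the second term of $Q$, so
\[
\|Q\|\lesssim|y|\lambda=\eta,\qquad\|Q\|_1\lesssim2^n .
\]
Fix $\eta$ so small that $\|Q\|\le1/2$ and $\|(y\cN_{00})^{-1}\|\le1/2$. Then the last two determinants have continuous logarithms of size $O(2^n)$ along the segment.

As $s$ descends from $\sigma_0+iT_2$ to $\sigma_0+iT_1$, the argument of $\det(-y\cN_{00})=\pm y^{2^n}\prod_v\det A_v$ increases by
\[
2^n\bigl(\log(1/\lambda)+O(\lambda)\bigr)(T_2-T_1)+O(2^n).
\]
Apply the argument principle on the rectangle $[\sigma_0,2]+i[T_1,T_2]$, moving $T_1$ and $T_2$ slightly to avoid zeros. By Lemma \ref{lem:jensen}, this move and the other three sides contribute $O(2^n\ell)$. Summing over the six characters and using \eqref{eq:lambda} completes the proof.
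\end{proof}

Thus there are $6\cdot2^n$ zeros in each period of $e^{-s\ell/2}$, on average. This is the number suggested in \cite[Section 6]{LMPT} by the degrees of the intermediate zeta functions.

\begin{proof}[Proof of \eqref{eq:weyl}]
In $\Re s>-1$, the zeros of $Z_\R$ are the resonances, apart from one extra zero at $s=0$ \cite[Chapter 10]{Bo}. Let $n\ge1$ be the largest integer with $2\eta^{-2}\lambda^{1-n}\le T$. Then $T<2\eta^{-2}\lambda^{-n}$.

By \eqref{eq:lambda}, $\lambda\le e^{-\ell/2}$. Since $\log T\le\ell e^{\ell/2}$, we get $n\le1+2e^{\ell/2}\le3/\lambda$. The formula for $\delta$ gives $\lambda^{-\delta}=2e^{O(\lambda^2)}$. Hence $T^\delta\asymp2^n$.

The upper bound follows by covering $[-1,2]+i[-T,T]$ with $O(T)$ discs from Lemma \ref{lem:jensen}. For the lower bound, apply Proposition \ref{prop:count} with $T_2=\min(T,\eta\lambda^{-n}/2)$ and $T_1=T_2/2$. These are admissible for large $\ell$, and $T_2\ge\eta^3T/4$. Once $T$ exceeds an absolute constant, the main term dominates. It gives $\gtrsim2^n\ell T\asymp\ell T^{1+\delta}$ resonances.
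\end{proof}

\begin{rem}
The upper limit on $T$ comes only from \eqref{eq:dist}. For much longer words, the numbers $\Delta_v$ are no longer comparable, and our proof no longer separates $\cN_{00}$ from $\cN_{11}$. We do not know how to remove this restriction.
\end{rem}

\end{document}
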